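\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Uniqueness and Non-Uniqueness of the\\ Bardeen-Cooper-Schrieffer Critical Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two linear criteria confine the phase transition of Bardeen-Cooper-Schrieffer theory to an interval $[T_l,T_u]$. Roos showed that $T_u/T_l$ can diverge at weak coupling, and asked whether translation invariant systems nevertheless have a unique critical temperature. We show that in general they do not: in dimension one, the normal and the superconducting phase can be prescribed on any two disjoint compact sets of temperatures. For weak interactions in dimensions one, two and three, we prove that the critical temperature is unique and equals $T_l$. Finally, we prove that on half-spaces the relative shift of the critical temperature vanishes at weak coupling also for interactions that change sign.
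\end{abstract}

\section{Introduction}
In Bardeen-Cooper-Schrieffer (BCS) theory, a system is superconducting if some state with pairing has a lower free energy than the normal state. If only translation invariant states compete, this happens exactly below one critical temperature, which is determined by a linear operator \cite{HHSS}. For general $SU(2)$-invariant states less is known. The Hessian at the normal state gives superconductivity below a temperature $T_l$, and a second linear criterion, due to Roos \cite{Roos}, excludes it above a temperature $T_u$.

On $\BR^d$ the two temperatures coincide when even pair wave functions are favored over odd ones, see \cite{HS,DGHL} and \cite[Lemma 1.4]{Roos}. Without this condition, Roos found one-dimensional systems where $T_u/T_l\to\infty$ at weak coupling. She left open whether there always is a unique critical temperature, and where in $[T_l,T_u]$ it lies. For spin-imbalanced systems, Lemm and Roos \cite{LR} have since proved that the transition can occur while the Hessian is still positive. The systems considered here have neither a spin imbalance nor an external field.

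We answer the first question in the negative, and we answer both questions for weak interactions. We also remove the sign condition on the interaction from the results on half-spaces in \cite{RS,Roos}. The setting is described next, and the theorems are stated in Section~\ref{sec:results}.

\subsection{The functional and the linear criteria}
Let $d\in\{1,2,3\}$, $\mu>0$ and $h=-\Delta-\mu$, either on $\Omega_0=\BR^d$ or on $\Omega_1=(0,\infty)\times\BR^{d-1}$ with Dirichlet or Neumann boundary conditions. Positive values of the interaction $V$ are attractive.

\begin{asptn}\label{as}
$V$ is real, $V(r)=V(-r)$, and $V\in L^1(\BR^d)\cap L^{p_d}(\BR^d)$, where $p_1=1$, $1<p_2<\infty$ and $3/2\le p_3<\infty$. For $d=1$ we also allow finite signed measures.
\end{asptn}

A state is an operator
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad \alpha(x,y)=\alpha(y,x),
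\]
on $L^2(\Omega_j)\oplus L^2(\Omega_j)$ which is periodic with respect to some lattice of translations of $\Omega_j$ of rank $d-j$. The lattice is arbitrary, and no constant below depends on it. Inner products and Hilbert-Schmidt norms $\|\cdot\|_2$ of kernels are taken per unit cell $\cC$. The normal state $\Gamma_0$ has $\alpha=0$ and $\gamma=\gamma_0=(1+e^{h/T})^{-1}$. The free energy relative to $\Gamma_0$ is \cite{HS,Roos}
\begin{equation}
\mathcal F_T(\Gamma)=\frac T2\,\cH(\Gamma,\Gamma_0)-\langle\alpha,V\alpha\rangle ,
\end{equation}
where $V$ multiplies by $V(x-y)$ and
\[
\cH(A,B)=\operatorname{Tr}\big[A(\ln A-\ln B)+(1-A)(\ln(1-A)-\ln(1-B))\big].
\]
In infinite dimension, $\cH(A,B)$ is the limit of $\cH(P_nAP_n,P_nBP_n)$ along finite rank projections $P_n\uparrow1$. The limit is independent of the $P_n$, and $\cH$ decreases under compression to a subspace \cite[Theorem 2]{LS}. For periodic operators we average over the Bloch fibers. We only consider states with $\cH(\Gamma,\Gamma_0)<\infty$. We call the system \emph{normal} at temperature $T>0$ if $\mathcal F_T(\Gamma)>0$ for all $\Gamma\ne\Gamma_0$, and \emph{superconducting} if $\mathcal F_T(\Gamma)<0$ for some $\Gamma$.

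The linear criteria involve the operators
\[
K_T=\frac{h}{\tanh(h/2T)},\qquad
L_T=\frac{h_x+h_y}{\tanh(h_x/2T)+\tanh(h_y/2T)},\qquad
D_T=\frac{K_{T,x}+K_{T,y}}2 .
\]
Write $\sigma_s$ for the spectrum on symmetric functions and, with $\sup\emptyset=0$, put
\[
T_l=\inf\{T>0:\inf\sigma_s(L_T-V)\ge0\},\qquad T_u=\sup\{T>0:\inf\sigma_s(D_T-V)\le0\}.
\]
The operator $L_T-V$ is the Hessian at $\Gamma_0$. If it has negative spectrum, the system is superconducting: one fixes the total momentum in the periodic directions, picks a negative direction $\alpha$ with bounded, compactly supported Fourier transform, and adds a small multiple of it to $\Gamma_0$. On the other hand $\mathcal F_T(\Gamma)\ge\langle\alpha,(D_T-V)\alpha\rangle$, so the system is normal for $T>T_u$ \cite{Roos}.

On $\BR^d$, both $L_T$ and $D_T$ reduce to $K_T$ at zero total momentum. Let
\[
a_T=\sup\{\langle f,Vf\rangle: f\in H^1(\BR^d)\text{ even},\ \langle f,K_Tf\rangle=1\},\qquad T_c=\inf\{T>0:a_T\le1\}.
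\]
The function $a_T$ is continuous and non-increasing. Where it is positive, the supremum is attained by compactness of $K_T^{-1/2}VK_T^{-1/2}$, and $a_T$ is strictly decreasing. We write $T_c(\lambda)$ when $V$ is replaced by $\lambda V$. Finally, $e_\mu^s$ and $e_\mu^a$ denote the top of the spectrum, on even and on odd functions, of the operator on $L^2(\BS^{d-1})$ with kernel $(2\pi)^{-d/2}\widehat V(\sqrt\mu(p-q))$. For $d=1$ one has $e_\mu^{s/a}=(2\pi)^{-1/2}(\widehat V(0)\pm\widehat V(2\sqrt\mu))$.

\subsection{Results}\label{sec:results}
\subsubsection{Translation invariant systems}
Our first result shows that a unique critical temperature need not exist.

\begin{thm}\label{thm:reentrant}
Let $\cT_s$ and $\cT_n$ be disjoint, non-empty compact subsets of $(0,\infty)$. For every sufficiently large $\mu$ there is a real, even $V\in C_c^\infty(\BR)$ such that the system on $\BR$ is superconducting at every $T\in\cT_s$ and normal at every $T\in\cT_n$.
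\end{thm}

Thus heating can create superconductivity, and the two phases can alternate any prescribed number of times. Since $T_l\le\min\cT_n$, superconductivity can also occur at arbitrarily large multiples of $T_l$. None of this happens for weak interactions.

\begin{thm}\label{thm:weak}
Let $d\in\{1,2,3\}$ and $\mu>0$. There is a $\nu_0=\nu_0(d,p_d,\mu)>0$ with the following property. If $V$ satisfies Assumption~\ref{as} and
\[
\nu:=\|(1+|\cdot|^2)V\|_1+\|V\|_{p_d}<\nu_0,
\]
then the system on $\BR^d$ is superconducting for $T<T_c$ and normal for $T\ge T_c$. In particular $T_l=T_c$. For $d\in\{2,3\}$ also $T_u=T_c$.
\end{thm}

\begin{rem}
Nothing is assumed about $e_\mu^s$ and $e_\mu^a$. For $d=1$, $(1+|\cdot|^2)V\in L^1$ and $e_\mu^s>0$, \cite[Theorem 1.7]{Roos} states that
\[
T_l(\lambda)=\mu e^{-\sqrt\mu/(\lambda e_\mu^s)+O(1)},\qquad
T_u(\lambda)=\mu e^{-\sqrt\mu/(\lambda\max\{e_\mu^s,(e_\mu^s+e_\mu^a)/2\})+O(1)}
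\]
as $\lambda\to0$. Theorem~\ref{thm:weak} replaces this interval by its left endpoint. For $d\in\{2,3\}$, \cite[Remark 1.8]{Roos} expects $T_l$ and $T_u$ to agree to leading order. They are in fact equal.
\end{rem}

\subsubsection{Half-spaces}
Let $T_l^1(\lambda)$ and $T_u^1(\lambda)$ refer to $\Omega_1$ with interaction $\lambda V$, and let $T_*^1(\lambda)$ be the supremum of the temperatures at which this system is not normal. Moving a trial state away from the boundary, as in \cite[Lemma 2.3]{RS}, gives the first inequality in
\begin{equation}\label{eq:order}
T_c(\lambda)\le T_l^1(\lambda)\le T_*^1(\lambda)\le T_u^1(\lambda).
\end{equation}
It can be strict \cite{HRS,RS}. Let $V_-=\max\{-V,0\}$.

\begin{thm}\label{thm:half}
Let $d\in\{1,2,3\}$ and $\mu>0$. Let $V$ satisfy Assumption~\ref{as}, $e_\mu^s>0$, and $|\cdot|^bV_-\in L^1$ for some $b>0$. Then
\[
\lim_{\lambda\to0}\frac{T_*^1(\lambda)-T_c(\lambda)}{T_c(\lambda)}=0 .
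\]
If $d\in\{2,3\}$, or if $d=1$ and $e_\mu^s>e_\mu^a$, the same holds for $T_u^1(\lambda)$.
\end{thm}

This contains \cite[Theorem 1.10]{Roos}, which requires $V\ge0$ and $e_\mu^s>e_\mu^a$. It confirms the expectation of \cite{RS} and \cite[Remark 1.11]{Roos} that $V\geq 0$ is not needed. For $d=1$ and $e_\mu^a>e_\mu^s$ the asymptotics above show that $T_u$ is far too large, so that a non-linear argument is required.

\begin{rem}
We do not know whether Theorem~\ref{thm:reentrant} holds in dimensions two and three. On half-spaces we do not decide whether $T_*^1=T_l^1$.
\end{rem}

Section~\ref{sec:D} collects bounds on $D_T$. Section~\ref{sec:entropy} estimates the part of the relative entropy which the criterion for $T_u$ discards. Theorems~\ref{thm:reentrant}, \ref{thm:weak} and \ref{thm:half} are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3}.

\section{Bounds on $D_T$}\label{sec:D}
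In this and the next section we work on $\BR^d$, and we also admit the trivial lattice, for which $\cC=\BR^d$. Except in Section~\ref{sec:pf1} we scale to $\mu=1$ and write $h(k)=k^2-1$. Constants $C,c$ never depend on the state or, outside Section~\ref{sec:pf1}, on $T$.

A kernel $\alpha$ is a superposition of kernels $e^{iq\cdot(x+y)}\alpha_q(x-y)$, and it is symmetric if and only if all $\alpha_q$ are even. We call $q$ the total momentum and denote by $p$ the momentum dual to $r=x-y$. The two particles have momenta $k=q+p$ and $k'=q-p$. Functions of $(p,q)$ act on kernels as Fourier multipliers. We write
\[
\rho_\alpha(r)=\int_\cC|\alpha(y+r,y)|^2\dd y,\qquad \|\alpha\|_W^2=\int|W|\rho_\alpha,\qquad E(\alpha)=\langle\alpha,D_T\alpha\rangle,
\]
and $\|f\|_W^2=\int|W||f|^2$ for functions of $r$. By Plancherel's theorem these three quantities are additive over $q$. On $\alpha_q$, the operator $D_T$ acts as the multiplier
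\[
D_T(q)=N_T(p,q)^{-1}=\tfrac12\big(K_T(p+q)+K_T(p-q)\big).
\]
We shall often use that $N_T\le1/2T$, that $|h(k)|\ge||k|-1|$, and that
\begin{equation}\label{eq:N}
N_T(p,q)^{-1}\ge\tfrac12\big(|h(k)|+|h(k')|\big)=\max\{|p^2+q^2-1|,\,2|p\cdot q|\}.
\end{equation}

\begin{lemma}\label{lea:D}
Let $0<\delta\le1/4$ and $\ell=\ln(2+1/T)$.
\begin{enumerate}[(i)]
\item For $f\in H^1(\BR^d)$ and a multiplier $0\le n(p)\le1$,
\[
\|nf\|_W^2\le C\Big(\|W\|_1\int_{|p|\le2}n^2N_T\dd p+j\|W\|_{p_d}\Big)\langle f,D_T(q)f\rangle
\]
with $j=1$. One can take $j=0$ if $n=0$ for $|p|>2$, and $j=\delta^{1/p_d}$ if $n=0$ for $|p_1|\ge\delta$.
\item For all $q$ we have $\int_{|p|\le2}N_T\dd p\le C\ell$. If $d\ge2$, also $\int_{|p|\le2,\,|p_1|<\delta}N_T\dd p\le C\delta^{1/2}\ell$.
\item Let $|q|\ge\delta$, and for $d=1$ also $||q|-1|\ge\delta$. Then $\int_{|p|\le2}N_T\dd p\le C\ln(1/\delta)$.
\end{enumerate}
\end{lemma}

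Bounds of this type appear in \cite{RS,Roos}. We include a proof.

\begin{proof}
(i) The part of $nf$ with $|p|\le2$ is bounded in $L^\infty$ by the Schwarz inequality. For $|p|>2$ we have $N_T\le2/(1+p^2)$, and we use $\|g\|_W^2\le C\|W\|_{p_d}\|g\|_{H^1}^2$. If $\widehat g$ is supported in $|p_1|<\delta$, the H\"older and Hausdorff-Young inequalities give this bound with the extra factor $\|\chi_{|p_1|<\delta}(1+p^2)^{-1}\|_{p_d}\le C\delta^{1/p_d}$.

(ii) Use $N_T\le2/K_T(k)$ and polar coordinates for $1/2\le|k|\le3/2$. For $d\ge2$, a slab of width $2\delta$ meets each of these spheres in a set of measure at most $C\delta^{1/2}$.

(iii) For $d=1$ we may take $p,q\ge0$. Then $|p+q-1|+||p-q|-1|\ge2\min\{q,|q-1|\}$, so that $N_T\le2/\max\{2\delta,|p+q-1|\}$. For $d\ge2$ let $p=t\omega$ with $\omega\in\BS^{d-1}$, $t_0=(1-q^2)_+^{1/2}$ and $\theta=1/(2\ln(1/\delta))<1/2$. By \eqref{eq:N},
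\[
N_T\le(t|t-t_0|)^{\theta-1}\,(2t|\omega\cdot q|)^{-\theta},
\]
and the integral is at most $C\delta^{-\theta}/\theta$.
\end{proof}

\section{Relative entropy estimates}\label{sec:entropy}
The criterion for $T_u$ only uses that
\[
\cS:=\tfrac T2\cH(\Gamma,\Gamma_0)-E(\alpha)
\]
is nonnegative. The next Lemma is a variant of the inequalities in \cite{HLS} and \cite[Lemma 1]{FHSS}, with a stronger remainder. It holds for every $\mu$. Put $\eta=\gamma-\gamma_0$, $\Sigma=4\Gamma(1-\Gamma)$, $\Sigma_0=4\Gamma_0(1-\Gamma_0)$ and
\[
X=\Sigma^{2/3}-\Sigma_0^{2/3},\qquad Y=\Sigma_0^{1/3}\big(\Sigma^{1/3}-\Sigma_0^{1/3}\big).
\]

\begin{lemma}\label{lea:klein}
With a universal constant $c>0$,
\[
\cS\ge\|K_T^{1/2}\eta\|_2^2+c\|K_T^{1/2}X\|_2^2+c\|K_T^{1/2}Y\|_2^2 .
\]
In particular $\cS>0$ unless $\Gamma=\Gamma_0$.
\end{lemma}

In dimension one, $\int N_T\dd p$ diverges at $|q|=1$ as $T\to0$, and this is why $T_u/T_l$ can diverge \cite{Roos}. The divergence comes from pairs with one momentum just outside the Fermi sea and one just inside. We show that $\cS$ controls such pairs without a logarithmic loss.

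\begin{lemma}\label{lea:pauli}
Let $d=1$. For every $T>0$ there is a multiplier $0\le m(p,q)\le1$, equal to $1$ for $|q|\le1/2$, such that for all states
\[
\sup_{|q|\ge1/2}\int_{|p|\le2}m^2N_T\dd p\le C\qquad\text{and}\qquad\sup_r\rho_{(1-m)\alpha}(r)\le C\cS .
\]
\end{lemma}

This is in the spirit of the Lieb-Thirring inequality at positive density \cite{FLLS}. The difference is that only $\cS$, and not the whole relative entropy, appears on the right. We set $m=1$ for $d\ge2$. With Lemma~\ref{lea:D} we then have in all dimensions, for $0<\delta\le1/4$,
\begin{equation}\label{eq:m}
\sup_{|q|\ge\delta}\int_{|p|\le2}m^2N_T\dd p\le C\ln(1/\delta),\qquad\|(1-m)\alpha\|_W^2\le C\|W\|_1\,\cS .
\end{equation}

\subsection{Proof of Lemma~\ref{lea:klein}}
\begin{proof}
We start with numbers $x\in[0,1]$ and $y=(1+e^{z/T})^{-1}$. Let $u=1-2x$, $w=1-2y$, $a=1-u^2$, $b=1-w^2$ and $K=z/\tanh(z/2T)$. We have $x\ln x+(1-x)\ln(1-x)=\varphi(u^2)-\ln2$, where $\varphi(t)=\sum_{n\ge1}\frac{t^n}{2n(2n-1)}$. Therefore
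\[
\cH(x,y)=\varphi'(w^2)(u-w)^2+\big[\varphi(u^2)-\varphi(w^2)-\varphi'(w^2)(u^2-w^2)\big].
\]
Here $\varphi'(w^2)=K/4T$, and the series shows that $\varphi''(t)\ge\frac1{6(1-t)}$. Hence
\begin{equation}\label{eq:scalar}
T\cH(x,y)\ge K(x-y)^2+\tfrac T6J,\qquad J=a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2 .
\end{equation}
We claim that $(1+\ln\frac1b)(a^{2/3}-b^{2/3})^2\le CJ$. For $a\le e^2\sqrt b$ this follows from
\[
(a^{2/3}-b^{2/3})^2\le2\max\{a,b\}^{1/3}(\sqrt a-\sqrt b)^2\le Cb^{1/6}J .
\]
For $a>e^2\sqrt b$ it follows from $J\ge a(1+\frac12\ln\frac1b)$ and $(a^{2/3}-b^{2/3})^2\le a$. Since $K/T\le2+\ln(4/b)$ and $b^{1/3}|a^{1/3}-b^{1/3}|\le|a^{2/3}-b^{2/3}|$, we obtain
\[
T\cH(x,y)\ge K\big[(x-y)^2+2c(a^{2/3}-b^{2/3})^2+2c\,b^{2/3}(a^{1/3}-b^{1/3})^2\big].
\]
For matrices with eigenpairs $(x_i,\phi_i)$ and $(y_j,\psi_j)$, multiply by $|\langle\phi_i,\psi_j\rangle|^2$ and sum. This is Klein's argument, and it gives the matrix version of
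\[
T\cH(\Gamma,\Gamma_0)\ge\|K_T^{1/2}(\Gamma-\Gamma_0)\|_2^2+2c\|K_T^{1/2}X\|_2^2+2c\|K_T^{1/2}Y\|_2^2 .
\]
To pass to operators, replace $K$ by $\min\{K,n\}$, which is continuous in $y\in[0,1]$. Then use strong convergence of the compressions and Fatou's lemma in each fiber, and let $n\to\infty$. The first term on the right equals $2E(\alpha)+2\|K_T^{1/2}\eta\|_2^2$.

If $\cS=0$, then $\gamma=\gamma_0$ and $\Sigma=\Sigma_0$. The upper left entry of the latter equation gives $\alpha\alpha^*=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lea:pauli}}
\begin{proof}
For integers $j\ge2$ with $t_j:=2^{-j}\ge T$ let $I_j^\pm=\{k:t_j/2<\pm(k-1)\le t_j\}$. Let $\mathcal B$ be the union of the rectangles $I_i^+\times I_j^-$ with $|i-j|\le1$ in the $(k,k')$-plane, together with their images under exchange of $k$ and $k'$ and under a common change of sign. Put $m=1-|\gamma_0(k)-\gamma_0(k')|$ on $\mathcal B$ and $m=1$ elsewhere.

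\textbf{The integral.} On $\mathcal B$ we have $m\le e^{-|h(k)|/T}+e^{-|h(k')|/T}$. Since $N_T\le1/2T$, this set contributes at most $C$. For its complement, assume $q\ge1/2$ by symmetry. Then $N_T\le8$ unless $\xi=k-1$ and $\xi'=k'-1$ both lie in $[-1/4,1/4]$. Such a point belongs to $\mathcal B$ if $-2\le\xi/\xi'\le-1/2$ and $|\xi|,|\xi'|\ge T$. The remaining points satisfy $|\xi|\le2T$ or $|\xi|+|\xi'|\le3|\xi+\xi'|=6|q-1|$. They contribute at most $C$, because $N_T\le\min\{1/2T,1/|q-1|\}$ there.

\textbf{The bound by $\cS$.} We treat the rectangles $I_i^+\times I_j^-$. Their images are handled by transposition and reflection. On these rectangles $(1-m)\alpha$ agrees with $\beta=\alpha\gamma_0-\gamma_0\alpha$. The upper right entry of $\Sigma$ is $4(\alpha\overline\gamma-\gamma\alpha)$, so
\begin{equation}\label{eq:beta}
\beta=\tfrac14(\Sigma-\Sigma_0)_{12}+\eta\alpha-\alpha\overline\eta,\qquad\Sigma-\Sigma_0=X\Sigma^{1/3}+\Sigma_0^{1/3}Y .
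\end{equation}
For an interval $I$ let $\chi_I$ be the projection onto momenta in $I$, and let $u_{I,x}=(2\pi/|I|)^{1/2}\chi_I\delta_x$. This is a unit vector, and for every periodic operator $Z$
\begin{equation}\label{eq:packets}
\int_\cC\|Zu_{I,y+r}\|^2\dd y=\frac{2\pi}{|I|}\|Z\chi_I\|_2^2 .
\end{equation}
Fix $r$, $y$ and a rectangle. Let $u=u_{I_i^+,y+r}$, $w=u_{-I_j^-,y}$, $\mathbf u=(u,0)$ and $\mathbf w=(0,w)$. The contribution of the rectangle to the kernel at $(y+r,y)$ has modulus at most $t_j|\langle u,\beta w\rangle|$. With $\epsilon_j=e^{-t_j/12T}$ we have $\gamma_0\le\epsilon_j^3$ on $I_i^+$, $1-\gamma_0\le\epsilon_j^3$ on $-I_j^-$, and $\Sigma_0\le4\epsilon_j^3$ on both. Define
\[
s_{ij}=\|\eta u\|^2+\|\overline\eta w\|^2+\|X\mathbf u\|^2+\|X\mathbf w\|^2+\epsilon_j^{-2}\|Y^*\Sigma_0^{1/3}\mathbf u\|^2,\qquad F(y)=\sum_{|i-j|\le1}t_j^2s_{ij}.
\]
Then $s_{ij}\le C$. Since $K_T\ge t_j/4$ on both intervals, \eqref{eq:packets} and Lemma~\ref{lea:klein} give $\int_\cC F\le C\cS$.

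From $\Gamma^2\le\Gamma$ we get $\|\alpha^*u\|^2\le\langle u,\gamma u\rangle$ and $\|\alpha w\|^2\le\langle w,(1-\overline\gamma)w\rangle$. Both are at most $s_{ij}^{1/2}+\epsilon_j^3$. Similarly $\|\Sigma^{1/3}\mathbf w\|^2=\langle\mathbf w,(X+\Sigma_0^{2/3})\mathbf w\rangle\le s_{ij}^{1/2}+C\epsilon_j^2$. Thus \eqref{eq:beta} implies
\[
|\langle u,\beta w\rangle|\le C\big(s_{ij}^{3/4}+\epsilon_js_{ij}^{1/2}\big).
\]
Now $s_{ij}\le\min\{C,F/t_j^2\}$, and $\sum_j\epsilon_j\le C$ because $t_j\ge T$. Hence
\[
\sum_{|i-j|\le1}t_j|\langle u,\beta w\rangle|\le C\sum_{t_j\le\sqrt F}t_j+CF^{3/4}\sum_{t_j>\sqrt F}t_j^{-1/2}+C\sqrt F\le C\sqrt{F(y)} .
\]
Squaring and integrating over $y\in\cC$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:reentrant}}\label{sec:pf1}
We shall pair electrons near the same Fermi point. For a linear dispersion and a contact interaction of critical strength, such pairs are marginal at all temperatures simultaneously. A small additional potential then decides the phase at each temperature. An oscillating term in $V$ suppresses the usual pairing of opposite Fermi points.

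Let $P=-i\partial_x$ and $\vartheta_T(r)=\pi T/|\sinh(\pi Tr)|$. Let $\mathcal G$ be the set of even, subadditive functions $g$ on $\BR$ with $0\le g(r)\le|r|$. They satisfy $|g(r)-g(r')|\le g(r-r')\le|r-r'|$.

\begin{lemma}\label{lea:chiral}
Let $B_0$ be a real diagonal $2\times2$ matrix and $G_0=(1+e^{(P+B_0)/T})^{-1}$ on $L^2(\BR;\BC^2)$. Let $0\le G\le1$ be periodic, and suppose that $G-G_0$ is supported on a bounded set of momenta. Let $\rho=\rho_{G_{12}}$ and $\cE=\frac T2\cH(G,G_0)$. For every $s\in\BR$ there is a $g\in\mathcal G$ such that
\begin{equation}\label{eq:chiral}
\cE\ge\pi\rho(s)+2T\int_\BR\Big(\sqrt{\rho(s+r)}-\sqrt{\rho(s)}\,g(r)\vartheta_T(r)\Big)^2\dd r .
\end{equation}
\end{lemma}

The bound $\cE\ge\pi\rho(0)$ is an analogue of the classical expression of the energy of chiral fermions through their currents \cite{ML,Sug}. The gauge transformation and the anomalous term in its proof are familiar from that context. What we need in addition is the remainder, which depends on $T$. The second Lemma exploits this dependence. Put
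\[
f_T(r)=\frac{T\sin(\pi r)}{\sinh(\pi Tr)} .
\]

\begin{lemma}\label{lea:u}
There are a real, even $u\in C_c^\infty(\BR)$ and $s_0>0$ such that $\int uf_T^2\ge4$ for $T\in\cT_s$, and
\[
\int_\BR u(s+r)g(r)^2\vartheta_T(r)^2\dd r\le1\qquad\text{for }T\in\cT_n,\ g\in\mathcal G,\ |s|\le s_0 .
\]
\end{lemma}

Both Lemmas are proved below.

\begin{proof}[Proof of Theorem~\ref{thm:reentrant}]
Measuring lengths in units of $2\sqrt\mu$, we have $h=(P^2-\kappa^2)/2\kappa$ with $\kappa=2\mu$. We choose small parameters $c$ and $\eta\le s_0$, in this order, and then let $\kappa\to\infty$. All estimates are uniform in $T\in\cT_s\cup\cT_n$. Since $1/|r|$ is not integrable at zero, there is an even $\omega\in C_c^\infty(-\eta,\eta)$ with $0\le\omega(r)\le\eta/|r|$ and $\int\omega=1$. Define
\begin{equation}
U=\frac{\pi(\omega+cu)}{1+3c},\qquad V(r)=U(r)-\frac{2\pi}{1+3c}\,\omega(r)\cos(2\kappa r).
\end{equation}
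Note that $\|V\|_\infty$ is bounded uniformly in $\kappa$.

\textbf{Choice of $c$.} Consider the situation of Lemma~\ref{lea:chiral} with $T\in\cT_n$. Let $s$ maximize $\rho$ on $[-\eta,\eta]$, and let $e=\cE-\pi\rho(s)\in[0,\cE]$. The two functions in the integral in \eqref{eq:chiral} have $L^2$-norms at most $C\sqrt\cE$, and their distance is at most $C\sqrt e$. By Lemma~\ref{lea:u}, $\int u\rho\le\rho(s)+C\sqrt{e\cE}$, where $C$ depends only on $u$ and $\cT_n$. Therefore
\[
\pi\int(\omega+cu)\rho\le\cE-e+c\,\cE+Cc\sqrt{e\cE}\le(1+c+C^2c^2)\,\cE .
\]
Fix $c>0$ with $C^2c\le1$ and $\pi c\|u\|_\infty\le\min\cT_n$. Then
\begin{equation}\label{eq:U}
\int U\rho\le\theta\,\cE,\qquad\theta:=\frac{1+2c}{1+3c}\in(\tfrac12,1).
\end{equation}

\textbf{Superconductivity on $\cT_s$.} At total momentum $q=\kappa+\pi$, the symbol of $L_T$ converges locally uniformly as $\kappa\to\infty$ to $1/b_T(p)$, where
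\[
b_T(p)=\frac1{2\pi}\Big(\tanh\frac{\pi+p}{2T}+\tanh\frac{\pi-p}{2T}\Big).
\]
The distributional identity
\begin{equation}\label{eq:tanh}
\frac1{2\pi}\int_\BR\tanh\Big(\frac p{2T}\Big)e^{ipr}\dd p=\mathrm{p.v.}\,\frac{iT}{\sinh(\pi Tr)}
\end{equation}
gives $\widehat f_T=(\pi/2)^{1/2}b_T$, and hence $\int|\widehat f_T|^2/b_T=\pi$. Since $f_T(0)=1$, Lemma~\ref{lea:u} yields $\int Uf_T^2\ge\pi(1+\frac72c)/(1+3c)>\pi$ for small $\eta$. The strict inequality $\int U|f|^2>\int|\widehat f|^2/b_T$ persists if $f$ is obtained from $f_T$ by a large, fixed momentum cutoff. The oscillating part of $\int V|f|^2$ tends to zero. So $L_T-V$ has negative spectrum on symmetric functions for large $\kappa$.

\textbf{Normal phase on $\cT_n$.} Let $\Gamma\ne\Gamma_0$ be a state and $\mathcal D=\frac T2\cH(\Gamma,\Gamma_0)$. Then $\mathcal D>E(\alpha)\ge2T\|\alpha\|_2^2$. Let $\Lambda=\kappa^{1/3}$, let $\chi_\pm$ project onto $|P\mp\kappa|\le\Lambda$, and put
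\[
\alpha_\pm=\chi_\pm\alpha\chi_\mp,\qquad\alpha_\circ=\chi_+\alpha\chi_++\chi_-\alpha\chi_- .
\]
Outside the two windows $|h|\ge\Lambda/2$. Thus $\|\alpha-\alpha_+-\alpha_--\alpha_\circ\|_2^2\le4\mathcal D/\Lambda$. The three pieces have disjoint total momenta, so
\begin{equation}\label{eq:split}
\langle\alpha,V\alpha\rangle=\langle\alpha_+,V\alpha_+\rangle+\langle\alpha_-,V\alpha_-\rangle+\langle\alpha_\circ,V\alpha_\circ\rangle+o(1)\mathcal D .
\end{equation}
Here and below $o(1)$ refers to $\kappa\to\infty$ and is uniform in $\Gamma$.

Let $\Pi_\pm=\chi_\pm\oplus\chi_\mp$. These projections commute with $\Gamma_0$ and have finite rank in each Bloch fiber. Let $\Gamma_\pm$ and $\Gamma'$ be the compressions of $\Gamma$ by $\Pi_\pm$ and by $\Pi_++\Pi_-$, and let $\cE_\pm=\frac T2\cH(\Gamma_\pm,\Pi_\pm\Gamma_0)$. Compression decreases $\cH$, and the logarithm of a block diagonal matrix is block diagonal. Hence
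\begin{equation}\label{eq:pinch}
\mathcal D\ge\cE_++\cE_-+\tfrac T2\cH(\Gamma',\Gamma_+\oplus\Gamma_-)\ge\cE_++\cE_-+2T\|\alpha_\circ\|_2^2 .
\end{equation}
The last step uses $\cH(A,B)\ge2\|A-B\|_2^2$, which follows from \eqref{eq:scalar}.

Take $B_0=\operatorname{diag}(-\kappa,\kappa)$. On the range of $\Pi_+$, the operators $h\oplus(-h)$ and $P+B_0$ commute and differ by at most $\Lambda^2/2\kappa$. With $t=e^{-\Lambda^2/2\kappa T}=1-o(1)$, we therefore have $G_0\ge t\Gamma_0$ and $1-G_0\ge t(1-\Gamma_0)$ there. That is, $G_0=t\Gamma_0+(1-t)G'$ on this range, with $0\le G'\le1$. The operator $G=G_0+t\Pi_+(\Gamma-\Gamma_0)\Pi_+$ equals $t\Gamma_++(1-t)G'$ on it and $G_0$ on the complement. So $0\le G\le1$, $G_{12}=t\alpha_+$, and $\frac T2\cH(G,G_0)\le t\,\cE_+$ by joint convexity of the relative entropy. Now \eqref{eq:U} gives $\langle\alpha_+,U\alpha_+\rangle\le\theta\cE_+/t$.

Between functions with $|p|\le\Lambda$, multiplication by $\omega e^{\pm2i\kappa r}$ or $\omega e^{\pm4i\kappa r}$ has norm at most $\int_{|k|\ge\kappa}|\widehat\omega|=o(1)$. Treating $\alpha_-$ by reflection, we conclude that
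\begin{equation}\label{eq:same}
\langle\alpha_\pm,V\alpha_\pm\rangle\le\theta\cE_\pm+o(1)\mathcal D .
\end{equation}

At fixed $q$, the kernel $\alpha_\circ$ is of the form $f(r)=e^{i\kappa r}b(r)+e^{-i\kappa r}b(-r)$ with $\widehat b$ supported in $[-\Lambda,\Lambda]$. Discarding the oscillating terms as before,
\[
\int\omega(r)\big(1-2\cos(2\kappa r)\big)|f(r)|^2\dd r=\int\omega|v|^2+o(1)\|f\|^2,\qquad v(r)=b(r)-b(-r).
\]
The function $v$ is odd, so it obeys the Hardy inequality
\[
\int_\BR\frac{|v|^2}{|r|}=\int_0^\infty\!\!\int_0^\infty\frac{|v(r)-v(r')|^2+|v(r)+v(r')|^2}{2(r+r')^2}\dd r\dd r'
\le\iint_{\BR^2}\frac{|v(r)-v(r')|^2}{|r-r'|^2}\dd r\dd r' .
\]
The right side equals $2\pi\int|p||\widehat v|^2$. Since $|h(k)|\ge\frac12||k|-\kappa|$, the symbol of $D_T$ is at least $\frac12||p|-\kappa|$ on the support of $\widehat f$. Thus $\int\omega|v|^2\le C\eta\langle f,D_T(q)f\rangle$ with a universal $C$. By the choice of $c$,
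\begin{equation}\label{eq:opposite}
\langle\alpha_\circ,V\alpha_\circ\rangle\le T\|\alpha_\circ\|_2^2+(C\eta+o(1))\mathcal D .
\end{equation}
Together, \eqref{eq:split}--\eqref{eq:opposite} give $\langle\alpha,V\alpha\rangle\le(\theta+C\eta+o(1))\mathcal D$. This is less than $\mathcal D$ if $\eta$ is small and $\kappa$ is large.
\end{proof}

\subsection{Proof of Lemma~\ref{lea:chiral}}
\begin{proof}
Conjugation with $e^{isP}\oplus1$ preserves $G_0$ and $\cE$ and translates $\rho$ by $s$. So let $s=0$. Define the smooth periodic matrices
\[
A(x)=-2\pi\begin{pmatrix}0&G_{12}(x,x)\\ \overline{G_{12}(x,x)}&0\end{pmatrix},\qquad B_1=B_0+A,
\]
and let $H_j=P+B_j$ and $G_j=(1+e^{H_j/T})^{-1}$ for $j=0,1$. Let $U_j(x,y)$ be the unitary solution of $i\partial_xU_j=B_j(x)U_j$ with $U_j(y,y)=1$. Multiplication by $U_j(\cdot,0)$ conjugates $P$ to $H_j$. By \eqref{eq:tanh},
\begin{equation}\label{eq:Gj}
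G_j(x,y)=\tfrac12\delta(x-y)-\mathrm{p.v.}\,\frac{iT}{2\sinh(\pi T(x-y))}\,U_j(x,y).
\end{equation}
In particular, the kernel of $G_1-G_0$ is smooth and decays exponentially with all derivatives.

Let $\tau$ be the trace per cell, $\mathfrak s(x)=-x\ln x-(1-x)\ln(1-x)$, and
\[
\Phi_j=\tau[H_j(G-G_j)]-T\tau[\mathfrak s(G)]+T\tau[\mathfrak s(G_j)].
\]
All three operators are trace class in each fiber, and $\Phi_0=2\cE$. For $y=(1+e^{z/T})^{-1}$ we have
\[
z(x-y)-T\mathfrak s(x)+T\mathfrak s(y)=T\cH(x,y)\ge2T(x-y)^2 .
\]
Expanding in eigenbases of $G$ and $H_1$ in each fiber therefore gives $\Phi_1\ge2T\|G-G_1\|_2^2$. Conjugation by a unitary matrix function does not change the trace of a kernel on the diagonal, so $\tau[\mathfrak s(G_1)]=\tau[\mathfrak s(G_0)]$. Hence
\[
\Phi_1-\Phi_0=\tau[A(G-G_0)]-\tau[H_1(G_1-G_0)] .
\]
The first trace equals $-4\pi\rho(0)$. For the second, let $Z=U_1^{-1}U_0$ and $r=x-y$. From $\partial_xZ=iU_1^{-1}AU_0$ we get
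\[
Z=1+irA(y)+\tfrac{r^2}2Z_2(y)+O(r^3),\qquad Z_2=iA'-B_1A+AB_0,\qquad\tr Z_2=-\tr A^2 .
\]
By \eqref{eq:Gj}, the kernel of $H_1(G_1-G_0)$ is $U_1\,\partial_x\frac{T(Z-1)}{2\sinh(\pi Tr)}$, which equals $Z_2/4\pi$ on the diagonal. The second trace is thus $-\frac1{4\pi}\int_\cC\tr A^2=-2\pi\rho(0)$. We have shown that
\begin{equation}\label{eq:sugawara}
\cE=\pi\rho(0)+\tfrac12\Phi_1\ge\pi\rho(0)+2T\|G_{12}-(G_1)_{12}\|_2^2 .
\end{equation}

Let $\tilde g(r)=\frac1{2\pi}\|(U_1)_{12}(\cdot+r,\cdot)\|_{L^2(\cC)}$, so that $\rho_{(G_1)_{12}}=\tilde g^2\vartheta_T^2$. Unitary $2\times2$ matrices satisfy $|(UU')_{12}|\le|U_{12}|+|U'_{12}|$ and $|(U^{-1})_{12}|=|U_{12}|$. Therefore $\tilde g$ is subadditive and even. Moreover $\tilde g(r)\le n\tilde g(r/n)\to\sqrt{\rho(0)}|r|$ as $n\to\infty$. So $\tilde g=\sqrt{\rho(0)}\,g$ for some $g\in\mathcal G$. The triangle inequality in $L^2(\cC)$ now turns \eqref{eq:sugawara} into \eqref{eq:chiral}.
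\end{proof}

\subsection{Proof of Lemma~\ref{lea:u}}
\begin{proof}
The functions $T\mapsto\vartheta_T(k+\frac12)^2$, $k=0,1,\dots$, span a dense subspace of $C(\cT_s\cup\cT_n)$. Indeed, suppose that a finite measure $\sigma$ annihilates them. The function $\Psi(z)=\int T^2\sinh^{-2}(\pi Tz)\dd\sigma(T)$ is analytic for $\operatorname{Re}z>0$ and bounded for $\operatorname{Re}z>1/4$. Its zeros $k+\frac12$ violate the Blaschke condition, so $\Psi=0$. For $n\ge0$ the integral $\int_0^\infty z^{n+2}\Psi(z)\dd z$ is a positive multiple of $\int T^{-n-1}\dd\sigma$. Hence $\sigma=0$.

We can thus choose a finite real sum $F(T)=\sum_kc_k\vartheta_T(k+\frac12)^2$ with $F\ge5\pi^2$ on $\cT_s$ and $F\le-1$ on $\cT_n$. Let $u_0=\sum_kc_k\delta_{k+1/2}-M\delta_1$. Since $f_T(1)=0$, we have $\int f_T^2\dd u_0=F(T)/\pi^2\ge5$ on $\cT_s$ for every $M$. For $g\in\mathcal G$ we have $|g(k+\frac12)-g(\frac12)|\le kg(1)$. So for $T\in\cT_n$
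\[
\int g^2\vartheta_T^2\dd u_0\le-g(\tfrac12)^2+Cg(\tfrac12)g(1)+\big(C-M\vartheta_T(1)^2\big)g(1)^2\le0
\]
if $M$ is large. The functions $f_T^2$ and $g^2\vartheta_T^2$ are even, and Lipschitz near the support of $u_0$ uniformly in $T$ and $g$. A sufficiently fine mollification of the even part of $u_0$ therefore has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:pf2}
Total momenta away from zero are covered by \eqref{eq:m}. For small $q$ we refine the argument in \cite{HS} and \cite[Lemma 1.4]{Roos}, which needs $K_T-V\ge0$ on odd functions as well.

\begin{lemma}\label{lea:smallq}
If $\nu$ is small enough, $a_T\le1$ and $|q|\le1/8$, then $D_T(q)-V\ge0$ on even functions.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
For $T<T_c$ the Hessian has a negative direction at $q=0$. Let $T\ge T_c$, so that $a_T\le1$, and split $\alpha=\alpha_<+\alpha_>$ at $|q|=1/8$. By Lemma~\ref{lea:smallq}, $\langle\alpha_<,V\alpha_<\rangle\le E(\alpha_<)$. Since $\alpha_>=m\alpha_>+(1-m)\alpha$, Lemma~\ref{lea:D}(i) and \eqref{eq:m} give
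\[
\|\alpha_>\|_V^2\le C\nu\big(E(\alpha_>)+\cS\big).
\]
For $C\nu\le1/2$ we obtain $\mathcal F_T(\Gamma)\ge\cS/2$, which is positive unless $\Gamma=\Gamma_0$. In particular the Hessian is nonnegative, and $T_l=T_c$.

For $d\ge2$ we have $m=1$, and the same argument shows that $D_T-V\ge0$ on symmetric functions. If $T>T_c$, then $a_T<1$, and this applies to $(1+\epsilon)V$ for small $\epsilon>0$. Hence $D_T-V\ge2T\epsilon/(1+\epsilon)$, and $T_u=T_c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lea:smallq}}
\begin{proof}
We may assume that $q=(Q,0)$ with $0<Q\le1/8$. For even $f$ let $f_c=\cos(q\cdot r)f$ and $f_s=\sin(q\cdot r)f$, and put $A=\langle f,D_T(q)f\rangle$ and $B=Q^{-2}\langle f_s,K_Tf_s\rangle$. By the parallelogram law,
\[
\langle f,(D_T(q)-V)f\rangle=\langle f_c,(K_T-V)f_c\rangle+\langle f_s,(K_T-V)f_s\rangle .
\]
The first term on the right is nonnegative, because $f_c$ is even. If the left side were negative, the second term would be negative too, and then $A+B<\|f\|_V^2+Q^{-2}\|f_s\|_V^2$. It therefore suffices to prove
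\begin{equation}\label{eq:AB}
\|f\|_V^2+Q^{-2}\|f_s\|_V^2\le C\nu(A+B).
\end{equation}
The main step is the following bound, in which no logarithm of $T$ appears:
\begin{equation}\label{eq:L1}
\int_{|p|\le2}|\widehat f|\le C\sqrt{A+B}.
\end{equation}

Write $p=(t,\tilde p)$ and $w=1-\tilde p^2$, with $w=1$ for $d=1$. For $w\ge16Q^2$ let $\phi(\cdot,\tilde p)$ be the odd continuous function which equals $-t$ on $[0,\sqrt w/2]$ and $t-\sqrt w$ on $[\sqrt w/2,3]$, is linear on $[3,6]$, and vanishes beyond. For $w<16Q^2$ let $\phi=0$. The function $\phi$ is $1$-Lipschitz in $t$ and vanishes at $t=\pm\sqrt w$, so $\phi^2\le|t^2-w|\le K_T(p)$. The difference quotient $\phi_Q(p)=(\phi(p+q)-\phi(p-q))/2Q$ is bounded by $1$ and supported in $|p|\le7$. It equals $1$ on
\[
G=\{|p|\le2,\ w\ge16Q^2,\ |t|\ge\tfrac34\sqrt w\}.
\]
Shifting variables and using $|\widehat{f_s}(p)|=\frac12|\widehat f(p-q)-\widehat f(p+q)|$, we get
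\[
\int\phi_Q|\widehat f|\le Q^{-1}\int|\phi||\widehat{f_s}|\le C\sqrt B .
\]
By the Schwarz inequality, \eqref{eq:L1} follows once the integral of $N_T$ over $\{|p|\le7\}\setminus G$ is bounded uniformly. We use \eqref{eq:N}, noting that $p^2+q^2-1=t^2+Q^2-w$.
\begin{itemize}
\item For $|p|\ge2$ we have $N_T\le1$.
\item For $w\ge16Q^2$ and $|t|<\frac34\sqrt w$ we have $N_T\le8/(3w)$, and for $w<0$ we have $N_T\le1/(t^2+|w|)$. In both cases the $t$-integral is at most $4|w|^{-1/2}$, which is locally integrable in $\tilde p$.
\item The range $0\le w<16Q^2\le1/4$ occurs only for $d\ge2$, and there $\mathrm d\tilde p\le C\dd w$. For $|t|>5Q$ we use $N_T\le3/t^2$, and for $|t|\le5Q$ we use $N_T\le|t^2+Q^2-w|^{-1/2}|2Qt|^{-1/2}$. Integrating first over $w$, both parts give at most $CQ$.
\end{itemize}
This proves \eqref{eq:L1}.

Now write $f=g+g'$ with $\widehat g=\chi\widehat f$, where $\chi$ is a Lipschitz cutoff equal to $1$ for $|p|\le3/2$ and to $0$ for $|p|\ge2$. By \eqref{eq:L1}, $\|g\|_\infty^2\le C(A+B)$. Since $|g_s|\le Q|r||g|$, this bounds the contribution of $g$ to \eqref{eq:AB}. Next, $\|g'\|_{H^1}^2\le CA$ and
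\[
|\widehat{g'_s}(p)|\le\chi_{|p|\ge5/4}\big(|\widehat{f_s}(p)|+CQ|\widehat f(p+q)|\big).
\]
We have $1+p^2\le CK_T(p)$ for $|p|\ge5/4$, and $\int K_T(p)|\widehat f(p+q)|^2\dd p\le2A$. So $\|g'_s\|_{H^1}^2\le CQ^2(A+B)$, and Sobolev's inequality gives \eqref{eq:AB}.
\end{proof}

\section{Proof of Theorem~\ref{thm:half}}\label{sec:pf3}
In this section constants may depend on $V$, and $a_T$ refers to $V$, so that $\lambda a_{T_c(\lambda)}=1$. We need two facts about zero total momentum. The first is known from \cite{FHNS,HLR}. Both are proved at the end of the section.

\begin{lemma}\label{lea:gap}
Let $e_\mu^s>0$. Then $T_c(\lambda)>0$, and $\lambda\ln(1/T_c(\lambda))\le1/e_\mu^s+o(1)$ as $\lambda\to0$. For every $\epsilon>0$ there is a $c>0$ such that $\lambda a_T\le1-c\lambda$ for small $\lambda$ and all $T\ge(1+\epsilon)T_c(\lambda)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
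By \eqref{eq:order} it suffices to bound from above
\begin{itemize}
\item[(L)] $T_u^1$, when $d\ge2$ or $e_\mu^s>e_\mu^a$;
\item[(N)] $T_*^1$, when $d=1$.
\end{itemize}
Suppose that the claim fails. Then there are $\epsilon>0$, a sequence $\lambda\to0$, temperatures $T\ge(1+\epsilon)T_c(\lambda)$ and symmetric $\alpha\ne0$ in $L^2(\Omega_1\times\Omega_1)$ with
\[
E(\alpha)+\cS\le(1+\lambda^2)\lambda\langle\alpha,V\alpha\rangle .
\]
In case (N), $\alpha$ and $\cS$ belong to a state. In case (L) we put $\cS=0$ and $m=1$. By Lemma~\ref{lea:gap}, $\ell=\ln(2+1/T)\le C/\lambda$.

\textbf{Reflection.} Identify $L^2(\Omega_1)$ unitarily with the functions on $\BR^d$ that are odd (Dirichlet) or even (Neumann) in $x_1$. In case (N), extend the state by the normal state on functions of the other parity. This preserves $E(\alpha)$ and $\cS$, so Lemma~\ref{lea:pauli} applies. The reflection $y_1\mapsto-y_1$ exchanges $p_1$ and $q_1$, and it leaves $|\widehat\alpha|$ and $N_T$ invariant. We call this exchange the mirror map.

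Let $\bar r$ be $r$ with the sign of $r_1$ reversed. Let $V^\sharp$ equal $V(r)$ for $y_1>0$ and $V(\bar r)$ for $y_1<0$, and put
\[
V^\flat=(V_-(r)+V_-(\bar r))\chi_{|y_1|<|r_1|},\qquad\tilde V=V^\sharp+V^\flat,\qquad W=|V(r)|+|V(\bar r)| .
\]
The interaction becomes $2V^\sharp\chi_{x_1y_1>0}\le2\tilde V$. After dividing $\alpha$ by a constant and $\cS$ by its square, we have
\begin{equation}\label{eq:contra}
E(\alpha)+\cS=1\le2\lambda\langle\alpha,\tilde V\alpha\rangle+\lambda^2,\qquad\|(1-m)\alpha\|_W^2\le C\cS .
\end{equation}
Let $M=\lambda^{-1/4}$, $\delta=e^{-M}$ and $Z=\{(p,q):\max_i|q_i|<\delta\}$.

\textbf{Small total momenta.} If the $q_1$-support of a kernel $f$ has measure at most $4\delta$, the Schwarz inequality in $q_1$ gives $\int_{|y_1|<|r_1|}|f(y+r,y)|^2\dd y\le\min\{1,C\delta|r|\}\rho_f(r)$. The weight $V_-\min\{1,C\delta|r|\}$ is $o(\lambda)$ in $L^1$ and $o(1)$ in $L^{p_d}$. So by Lemma~\ref{lea:D}
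\begin{equation}\label{eq:flat}
\langle f,V^\flat f\rangle=o(1)E(f).
\end{equation}
Now let $f$ be symmetric with Fourier support in $Z$ and $E(f)\le1$, so that $\|f\|_W^2\le C/\lambda$. Let the Fourier transform of $g$ vanish on $Z$. We claim that
\begin{equation}\label{eq:main}
\lambda\langle f,V^\sharp f\rangle\le(1-c\lambda)E(f)+o(\lambda),\qquad|\langle f,\tilde Vg\rangle|\le\xi\|g\|_W,
\end{equation}
where $\xi=o(1)$ for $d=1$ and $\xi=C\sqrt M$ for $d\ge2$.

For the first bound, let $f_y(r)=f(y+r,y)$, so that $E(f)=\int\langle f_y,K_Tf_y\rangle\dd y$. Neither $K_T$ nor $V^\sharp$ couples the even and odd parts of $f_y$. To the even part we apply Lemma~\ref{lea:gap}. For the odd part $f_y^o$, Lemma~\ref{lea:D} gives $\lambda\int_{|r|>r_0}W|f_y^o|^2\le\frac12\langle f_y^o,K_Tf_y^o\rangle$ for a large fixed $r_0$ and small $\lambda$. Passing to the odd part replaces $e^{iq\cdot r}$ by $i\sin(q\cdot r)$, so $\int|f_y^o(r)|^2\dd y\le d\,\delta^2r^2\rho_f(r)$. The region $|r|\le r_0$ thus contributes $O(\delta^2)=o(\lambda)$.

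In the second bound, $V^\flat$ is covered by \eqref{eq:flat}. Write $V^\sharp=V_1(r)+\sgn(y_1)V_2(r)$. The term $V_1$ conserves $q$ and does not contribute, and $V_2=0$ for $d=1$. For $d\ge2$, the part of $f$ with $|q_1|\ge\delta^2$ has $\|\cdot\|_W^2\le CM$ by Lemma~\ref{lea:D}. The other part is only coupled to $|q_1|\ge\delta$. At fixed $r$, the operator $\chi_{|q_1|\ge\delta}\sgn(y_1)\chi_{|q_1|<\delta^2}$ on $L^2(\BR)$ has Hilbert-Schmidt norm at most $C\sqrt\delta$. This proves \eqref{eq:main}.

\textbf{Decomposition.} Let $Z_1$ be the part of $Z$ where $|p_1|\ge\delta$ and, if $d=1$, also $||p|-1|\ge|q|/M$. Its mirror image $Z_2$ is disjoint from $Z$. Let $Z_3=Z\setminus Z_1$, let $Z_4$ be the complement of $Z\cup Z_2$, and let $\alpha_j=\chi_{Z_j}\alpha$. Then $E(\alpha_1)=E(\alpha_2)=:E_1$ and
\begin{gather*}
R:=E(\alpha_3)+E(\alpha_4)+\cS=1-2E_1,\\
\alpha=\alpha_1+m\alpha_2+\alpha_3+g,\qquad g:=m\alpha_4+(1-m)\alpha .
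\end{gather*}
Put $\zeta=\|m\alpha_2\|_W^2$. For $d\ge2$ the sets $Z_2$ and $Z_3$ lie in $|p_1|<\delta$. By Lemma~\ref{lea:D}, $\zeta$ then vanishes faster than any power of $\lambda$, and
\begin{equation}\label{eq:a3}
\|\alpha_3\|_W^2=o(1)R .
\end{equation}
For $d=1$, $|q|<\delta$ and $t\le M$, \eqref{eq:N} gives $\int_{||p|-1|<t|q|}N_T\dd p\le4t$ and $\int_{|p|<\delta}N_T\dd p\le4\delta$. This again yields \eqref{eq:a3}. It also yields $\|\alpha_1'\|_W^2\le CM$ for the part $\alpha_1'$ of $\alpha_1$ with $||p|-1|<M|q|$. On $Z_2$ we have $N_T\le1/||q|-1|$ and $|p|\le M||q|-1|$. Outside the mirror image of the region defining $\alpha_1'$, we even have $|p|\le||q|-1|/M$. Hence
\begin{equation}\label{eq:zeta}
\zeta\le CM\,E(\alpha_1')+C/M\le CM\qquad(d=1).
\end{equation}

Next we show that for some fixed $\kappa>0$
\begin{equation}\label{eq:g}
\lambda\|g\|_W^2\le CR,\qquad2\lambda\langle g,\tilde Vg\rangle\le(1-\kappa)R .
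\end{equation}
For $d\ge2$ and in case (N), \eqref{eq:m} gives the stronger bound $\|g\|_W^2\le CMR$. It remains to treat case (L) for $d=1$, where $g=\alpha_4$ and the first inequality follows from Lemma~\ref{lea:D}. Let $g'$ be the part of $g$ with $||q|-1|<\delta$ and $|p|<1/2$. Then $\|g-g'\|_W^2\le CMR$, and \eqref{eq:flat} applies to $g'$. The Fourier support of $g'$ and its mirror image are disjoint subsets of $Z_3\cup Z_4$, so $E(g')\le R/2$. Let $L=\ln(1/T_c(\lambda))$, fix $q$, and let $e=\langle g'_q,D_T(q)g'_q\rangle$. From $N_T^{-1}\ge2\max\{T_c(\lambda),|pq|\}$ we get
\[
|g'_q(r)|^2\le\frac{1+o(1)}{2\pi}Le,\qquad|g'_q(r)-g'_q(0)|^2\le Cr^2e .
\]
By dominated convergence, $\int V|g'_q|^2\le\big(\frac1{2\pi}(\int V)_++o(1)\big)Le$. Now \eqref{eq:g} follows, since $\frac1{2\pi}\int V=\frac12(e_\mu^s+e_\mu^a)<e_\mu^s$ and $\lambda L\le1/e_\mu^s+o(1)$.

\textbf{Conclusion.} All four pieces of $\alpha$ have $\|\cdot\|_W^2\le C/\lambda$. By \eqref{eq:a3}, the terms of $\lambda\langle\alpha,\tilde V\alpha\rangle$ containing $\alpha_3$ are therefore $o(1)\sqrt{\lambda R}$. With \eqref{eq:flat}, \eqref{eq:main} and \eqref{eq:g}, the inequality in \eqref{eq:contra} gives
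\[
1\le2\lambda\langle\alpha_1,V^\sharp\alpha_1\rangle+(1-\kappa)R+C\lambda(\xi+\sqrt\zeta)(\sqrt\zeta+\|g\|_W)+o(1)\sqrt{\lambda R}+o(\lambda).
\]
In every case $\lambda\xi\|g\|_W=o(1)\sqrt{\lambda R}$, $\xi\sqrt\zeta\le\zeta+o(1)$, and $\lambda\sqrt\zeta\|g\|_W\le C\sqrt{\lambda\zeta R}$. Thus
\begin{equation}\label{eq:final}
2E_1+\tfrac\kappa2R\le2\lambda\langle\alpha_1,V^\sharp\alpha_1\rangle+C\lambda\zeta+o(\lambda).
\end{equation}
For $d=1$, applying \eqref{eq:main} to $\alpha_1-\alpha_1'$ gives $\lambda\langle\alpha_1,V\alpha_1\rangle\le E_1-E(\alpha_1')+C\sqrt{\lambda M}$. Then \eqref{eq:final} implies $E(\alpha_1')\le C\sqrt{\lambda M}$, and \eqref{eq:zeta} gives $\zeta\le C\lambda^{1/8}$. So $\zeta=o(1)$ in all dimensions. Finally, \eqref{eq:main} and \eqref{eq:final} yield
\[
2c\lambda E_1+\tfrac\kappa2R=o(\lambda).
\]
This contradicts $2E_1+R=1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lea:gap}}
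\begin{proof}
Let $v\in L^2(\BS^{d-1})$ be a normalized even eigenfunction for $e_\mu^s$, and let $\widehat f(p)=v(p/|p|)/K_T(p)$ for $\frac12\le|p|\le\frac32$ and $\widehat f=0$ elsewhere. Then $n:=\langle f,K_Tf\rangle=\ln(1/T)+O(1)$. As $T\to0$, the function $f/n$ converges boundedly and pointwise to $(2\pi)^{-d/2}\int e^{i\omega\cdot r}v(\omega)\dd\omega$. Hence $a_T\ge(e_\mu^s-o(1))\ln(1/T)$. Since $T_c(\lambda)\to0$, this gives the first claim.

For the second claim it suffices to take $T=(1+\epsilon)T_c(\lambda)$. Let $f$ be an optimizer for $a_T$, normalized by $\langle f,Vf\rangle=1$. Then $\varphi:=Vf=a_TK_Tf$, and $\|f\|_V^2\le C\ell/a_T\le C$ by Lemma~\ref{lea:D}. By the Schwarz inequality, $\varphi$ is bounded in $H^{-1}$, and $\widehat\varphi$ is bounded and equicontinuous, uniformly in $\lambda$. Since $\int|\widehat\varphi|^2/K_T=a_T\ge c\ln(1/T)$, it follows that $\int_{\BS^{d-1}}|\widehat\varphi|^2$ stays away from zero as $\lambda\to0$. On the shell $|h|<T$ we have $K_T-K_{T_c(\lambda)}\ge c_\epsilon T$ and $K_T\le3T$. Therefore
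\[
\lambda\le\langle f,K_{T_c(\lambda)}f\rangle\le\frac1{a_T}-\frac1{a_T^2}\int_{|h|<T}\frac{K_T-K_{T_c(\lambda)}}{K_T^2}|\widehat\varphi|^2\le\frac1{a_T}\Big(1-\frac c{a_T}\Big).
\]
As $a_T\le1/\lambda$, we obtain $\lambda a_T\le1-c\lambda$.
\end{proof}

\end{document}
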